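\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spc}{\mathrm{Spin}^c}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\MinVol}{\operatorname{MinVol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\title{Monopoles and the minimal volume of complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove lower bounds for Gromov's minimal volume of a four-manifold with a
monopole class. They imply that the minimal volume of a compact complex
hyperbolic surface is at least $9/11$ of the volume of its locally symmetric
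metric, improving LeBrun's factor $9/16$. Whether the locally symmetric metric
is minimizing is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

The minimal volume $\MinVol(X)$ of a closed manifold, introduced by
Gromov~\cite{G}, is the infimum of the volumes of all metrics whose sectional
curvatures satisfy $\vert K\vert\leq 1$. It is usually much easier to show that
this number is positive than to say how large it is. One method is to estimate
the integrands of the characteristic numbers point by point, as in the work of
Ville~\cite{V}. Another goes through the fundamental group, by way of the
simplicial volume or the volume entropy. This led Besson, Courtois and
Gallot~\cite{BCG} to the theorem that real hyperbolic metrics realize the
minimal volume. In dimension four there is a third method, due to
LeBrun~\cite{L2}, in which curvature is detected by a solution of the
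Seiberg--Witten equations.

After the real hyperbolic manifolds, the first case to consider is that of a
compact quotient $X$ of the complex hyperbolic plane. Let $g_{0}$ be its locally
symmetric metric, scaled so that $-1\leq K\leq -\frac{1}{4}$, and consider the
ratio
$$
\theta(X)=\frac{\MinVol(X)}{\Vol(X,g_{0})}\leq 1 \ .
$$
The problem is to determine this ratio, and in particular to decide whether it
equals $1$. The entropy inequality of~\cite{BCG} gives
$\theta(X)\geq\frac{16}{81}$. LeBrun's curvature estimate~\cite{L2} gives
$\theta(X)\geq\frac{9}{16}$, and this is the best bound we know of in the
literature. We shall prove that $\theta(X)\geq\frac{9}{11}$.

The improvement comes from using the first and third methods simultaneously.
The worst case for LeBrun's estimate is a metric which, at most points, has
sectional curvatures close to $-1$ in all directions. On a manifold of large
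signature, the Chern--Weil formulae force such a metric to have a lot of
trace-free Ricci curvature. However, the curvature bounds leave room for
trace-free Ricci curvature only at points where the integrand in LeBrun's
estimate is small. Our main task is to quantify this statement.\footnote{Unlike
LeBrun's bound, ours uses the upper curvature bound as well as the lower one.}

In Section~\ref{s:mono} we recall monopole classes and derive the curvature
estimate in the form we need. The results of that section are known. In
Section~\ref{s:bounds} we prove two algebraic inequalities for curvature tensors
with $\vert K\vert\leq 1$, and integrate them. Together they improve LeBrun's
bound for every minimal surface of general type with $b_{2}^{+}>1$.

In Section~\ref{s:ball} we turn to complex hyperbolic surfaces. Our result falls
short of determining $\theta(X)$, and we show that no argument of the same kind
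can give a factor larger than $\frac{29}{32}$.

\section{Monopoles and the curvature operator}\label{s:mono}

Throughout, $X$ is a closed connected oriented smooth four-manifold with Euler
characteristic $e$ and signature $\sigma$. With respect to the splitting
$\Lambda^{2}=\Lambda^{+}\oplus\Lambda^{-}$, the curvature operator of a metric
$g$ has the form
$$
R=\begin{pmatrix} R_{+} & B\\ B^{*} & R_{-}\end{pmatrix} \ ,
\qquad R_{\pm}=W_{\pm}+\frac{s}{12}\Id \ .
$$
Here $s$ is the scalar curvature, $W_{\pm}$ are the two halves of the Weyl
tensor, and $B$ corresponds to the trace-free Ricci tensor. In particular
$\tr R_{+}=\tr R_{-}=s/4$. The decomposable two-forms of unit length are the
forms $(\xi+\eta)/\sqrt{2}$ with unit vectors $\xi\in\Lambda^{+}$ and
$\eta\in\Lambda^{-}$, and the sectional curvature of the corresponding plane is
\begin{equation}\label{eq:K}
K(\xi,\eta)=\tfrac{1}{2}\langle R_{+}\xi,\xi\rangle
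+\tfrac{1}{2}\langle R_{-}\eta,\eta\rangle+\langle B\eta,\xi\rangle \ .
\end{equation}
We use Hilbert--Schmidt norms for the three blocks. The formulae for the Euler
characteristic and the signature, see~\cite{Be}, then read
\begin{equation}\label{eq:CW}
\int_{X}\left(\vert R_{\pm}\vert^{2}-\vert B\vert^{2}\right)
=2\pi^{2}(2e\pm 3\sigma) \ .
\end{equation}

Let $\lambda$ be the smallest eigenvalue of $R_{+}$, and $w=\lambda-s/12$ that
of $W_{+}$. The continuous function
$$
h=\max\left\{0,-\tfrac{1}{2}(\lambda+\tr R_{+})\right\}
=\max\left\{0,-\tfrac{1}{4}\left(\tfrac{2}{3}s+2w\right)\right\}
$$
is the part of the curvature that is seen by the monopole equations.

Given a $\Spc$-structure, we write these equations as
\begin{equation}\label{eq:SW}
D_{A}\Phi=0 \ , \qquad F_{A}^{+}=\frac{i}{\sqrt{8}}\,\psi(\Phi) \ .
\end{equation}
The unknowns are a positive spinor $\Phi$ and a connection $A$ on the determinant
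line bundle. The real self-dual form $\psi(\Phi)$ is the usual quadratic
expression in $\Phi$, normalized so that $\vert\psi(\Phi)\vert=\vert\Phi\vert^{2}$.

\begin{defn}[Kronheimer~\cite{Kr}]
The first Chern class $c\in H^{2}(X,\Z)$ of a $\Spc$-structure is a
{\it monopole class} if the equations~\eqref{eq:SW} for this $\Spc$-structure
are solvable for all Riemannian metrics on $X$.
\end{defn}

If $X$ is symplectic and $b_{2}^{+}(X)>1$, then $c_{1}(X)$ is a monopole class,
because its Seiberg--Witten invariant is $\pm 1$. This is due to
Witten~\cite{W} for K\"ahler surfaces, and to Taubes~\cite{T} in general.

For a metric $g$, let $c^{+}$ be the self-dual part of the harmonic
representative of $c$, so that $(c^{+})^{2}\geq c^{2}$. We include a proof of
the next estimate in order to fix the constants. It follows LeBrun's argument
with rescaled equations in~\cite{L3}.

\begin{thm}[LeBrun~\cite{L2,L3}]\label{t:L}
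If $c$ is a monopole class, then every metric on $X$ satisfies
$$
2\pi^{2}(c^{+})^{2}\leq\int_{X}h^{2} \ .
$$
\end{thm}

\begin{proof}
Choose a smooth positive function $f$ with $f^{2}\geq 4h$. By the conformal
covariance of the Dirac operator, a solution of~\eqref{eq:SW} for the metric
$f^{-2}g$ gives a solution of
$$
D_{A}\Phi=0 \ , \qquad F_{A}^{+}=\frac{i}{\sqrt{8}}\,f\,\psi(\Phi)
$$
for $g$. The Weitzenb\"ock formula for $D_{A}$ becomes
$$
2\,d^{*}d\vert\Phi\vert^{2}+4\vert\nabla_{A}\Phi\vert^{2}+s\vert\Phi\vert^{2}
+f\vert\Phi\vert^{4}=0 \ .
$$
We multiply by $\vert\Phi\vert^{2}$ and integrate. The form $\psi=\psi(\Phi)$
satisfies $\vert\nabla\psi\vert^{2}\leq 4\vert\Phi\vert^{2}\vert\nabla_{A}\Phi\vert^{2}$,
and so
$$
\int_{X}f\vert\psi\vert^{3}\leq
-\int_{X}\left(\vert\nabla\psi\vert^{2}+s\vert\psi\vert^{2}\right) \ .
$$
The Hodge Laplacian on $\Lambda^{+}$ is $\nabla^{*}\nabla-2W_{+}+s/3$. As it is
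non-negative, we have
$\int\vert\nabla\psi\vert^{2}\geq\int(2w-s/3)\vert\psi\vert^{2}$. Therefore
$$
\int_{X}f\vert\psi\vert^{3}\leq\int_{X}4h\vert\psi\vert^{2}
\leq\int_{X}f^{2}\vert\psi\vert^{2}=:I \ .
$$
H\"older's inequality gives
$$
I\leq\left(\int_{X}f\vert\psi\vert^{3}\right)^{2/3}
\left(\int_{X}f^{4}\right)^{1/3}
\leq I^{2/3}\left(\int_{X}f^{4}\right)^{1/3} \ ,
$$
so that $I\leq\int f^{4}$. On the other hand,
$I=8\int\vert F_{A}^{+}\vert^{2}\geq 32\pi^{2}(c^{+})^{2}$. Now let $f^{2}$
converge uniformly to $4h$.
\end{proof}

When $X$ is a blowup, the estimate can be applied to several classes. This was
first exploited by LeBrun~\cite{L1}. The version for monopole classes, which
uses reflections in place of a blowup formula, is taken from Kotschick~\cite{K}.

\begin{lem}[\cite{L1,K}]\label{l:blow}
Suppose that $X\cong Y\# k\overline{\C P^{2}}$ has a monopole class $c$. Then for
every metric there is a monopole class $\tilde c$ with
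$(\tilde c^{+})^{2}\geq c^{2}+k$.
\end{lem}

\begin{proof}
Write $c=c_{Y}+\sum a_{i}E_{i}$, where the $E_{i}$ are the exceptional classes.
The $a_{i}$ are odd, so $c_{Y}^{2}\geq c^{2}+k$. Complex conjugation on a summand
$\overline{\C P^{2}}$ gives a diffeomorphism of $X$ changing the sign of one
$E_{i}$. Hence all the classes $c_{Y}+\sum\pm a_{i}E_{i}$ are monopole classes.
The average of the squares of their self-dual parts is
$(c_{Y}^{+})^{2}+\sum a_{i}^{2}(E_{i}^{+})^{2}\geq c_{Y}^{2}$.
\end{proof}

\section{Volume bounds from bounded sectional curvature}\label{s:bounds}

We now work at a single point. In dimension four, a lower bound for the
sectional curvature is equivalent to a lower bound for a modified curvature
operator.

\begin{lem}[Finsler~\cite{F}, Thorpe~\cite{Th}]\label{l:Th}
If $K\geq -1$, then there is a real number $\mu$ for which $R+\Id+\mu *$ is
positive semi-definite.
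\end{lem}

\begin{proof}
Let $S$ and $N$ be the quadratic forms on $\Lambda^{2}$ defined by $R+\Id$ and by
the Hodge star. By assumption, $S\geq 0$ on the null cone of $N$. Suppose that
$N(\alpha)>0>N(\beta)$. Then $N(\alpha+t\beta)$ has two roots $t_{+}>0>t_{-}$,
with product $N(\alpha)/N(\beta)$, and
$$
0\leq\frac{-t_{-}S(\alpha+t_{+}\beta)+t_{+}S(\alpha+t_{-}\beta)}{t_{+}-t_{-}}
=S(\alpha)-\frac{N(\alpha)}{N(\beta)}S(\beta) \ .
$$
Thus $S(\alpha)/N(\alpha)\geq S(\beta)/N(\beta)$ for all such pairs. Choose
$-\mu$ between the supremum of the right-hand side and the infimum of the
left-hand side.
\end{proof}

The traces of the diagonal blocks of this operator control both $h$ and the
trace-free Ricci curvature.

\begin{lem}\label{l:pq}
If $\vert K\vert\leq 1$, then there are numbers $p,q\geq 0$ such that
\begin{equation}\label{eq:hpq}
\tfrac{1}{3}\tr R_{-}=\tfrac{1}{2}(p+q)-1 \ , \qquad
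h\leq\max\left\{0,2-\tfrac{1}{2}p-q\right\} \ ,
\end{equation}
and, for every $t\in[0,1]$,
\begin{equation}\label{eq:Bpq}
\vert B\vert^{2}\leq\min\left\{3,\ 9pq,\
12\left(t^{3}p+(1-t)^{3}q\right)\right\} \ .
\end{equation}
\end{lem}

\begin{proof}
With $\mu$ as in Lemma~\ref{l:Th}, the operators
$$
P=R_{+}+(1+\mu)\Id \ , \qquad Q=R_{-}+(1-\mu)\Id
$$
are positive semi-definite. Put $p=\frac{1}{3}\tr P$, $q=\frac{1}{3}\tr Q$ and
$m=\frac{1}{3}\tr R_{\pm}$. Then $p=m+1+\mu$ and $q=m+1-\mu$, so
$m=\frac{1}{2}(p+q)-1$. Moreover $\lambda\geq -1-\mu=m-p$, whence
$$
-\tfrac{1}{2}(\lambda+3m)\leq\tfrac{1}{2}p-2m=2-\tfrac{1}{2}p-q \ .
$$
This proves~\eqref{eq:hpq}.

Choose orthonormal bases $\xi_{i}$ of $\Lambda^{+}$ and $\eta_{i}$ of
$\Lambda^{-}$ with $B\eta_{i}=b_{i}\xi_{i}$ and $b_{i}\geq 0$. Set
$x_{i}=\langle P\xi_{i},\xi_{i}\rangle$ and
$y_{i}=\langle Q\eta_{i},\eta_{i}\rangle$, so that $\sum x_{i}=3p$ and
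$\sum y_{i}=3q$. The semi-definiteness of $R+\Id+\mu *$ on the span of $\xi_{i}$
and $\eta_{i}$, and the inequality $K(\xi_{i},\eta_{i})\leq 1$, give
\begin{equation}\label{eq:xy}
b_{i}^{2}\leq x_{i}y_{i} \ , \qquad x_{i}+y_{i}+2b_{i}\leq 4 \ .
\end{equation}
It follows that $b_{i}\leq 1$ and that $\sum b_{i}^{2}\leq 9pq$, which are the
first two bounds in~\eqref{eq:Bpq}.

For the third bound it suffices to show that
\begin{equation}\label{eq:lin}
b_{i}^{2}\leq 4\left(t^{3}x_{i}+(1-t)^{3}y_{i}\right) \ .
\end{equation}
We may assume $b_{i}>0$. By~\eqref{eq:xy} there are positive numbers
$u\leq\sqrt{x_{i}}$ and $v\leq\sqrt{y_{i}}$ with $uv=b_{i}$, and these satisfy
$(u+v)^{2}\leq 4$. Hence $u^{-1}+v^{-1}\leq 2/b_{i}$. H\"older's inequality gives
$$
1=\left(t+(1-t)\right)^{3}\leq
\left(t^{3}u^{2}+(1-t)^{3}v^{2}\right)\left(u^{-1}+v^{-1}\right)^{2} \ ,
$$
and~\eqref{eq:lin} follows.
\end{proof}

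Here is the main algebraic inequality. It is an equality for constant curvature
$-1$.

\begin{prop}\label{p:one}
If $\vert K\vert\leq 1$, then
$$
5h^{2}-3\left(\vert R_{-}\vert^{2}-\vert B\vert^{2}\right)\leq 11 \ .
$$
\end{prop}

\begin{proof}
If $h=0$, this follows from $\vert B\vert^{2}\leq 3$. Suppose that $h>0$. Then
$h\leq 2-\frac{1}{2}p-q$, and in particular $q<2$. Using
$\vert R_{-}\vert^{2}\geq\frac{1}{3}(\tr R_{-})^{2}$, we find
$$
5h^{2}-3\vert R_{-}\vert^{2}\leq
5\left(2-\tfrac{1}{2}p-q\right)^{2}-9\left(\tfrac{1}{2}(p+q)-1\right)^{2}
=11-\tfrac{1}{4}H \ ,
$$
where
$$
H=4p^{2}+(4-2q)p+44q-11q^{2} \ .
$$
Thus we have to prove $12\vert B\vert^{2}\leq H$. We distinguish three ranges of
$q$. In each of them we bound $H-12\vert B\vert^{2}$ from below by a quadratic
polynomial in $p$ with leading coefficient $4$ and non-positive discriminant.

First let $0\leq q\leq\frac{3}{16}$. We average the second bound
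in~\eqref{eq:Bpq}, with weight $\frac{1}{4}$, and the third bound for
$t=\frac{1}{3}$, with weight $\frac{3}{4}$. This gives
$12\vert B\vert^{2}\leq 27pq+4p+32q$, so that
$$
H-12\vert B\vert^{2}\geq 4p^{2}-29qp+12q-11q^{2} \ .
$$
The discriminant is $q(1017q-192)$, which is non-positive in this range.

Next let $\frac{3}{16}\leq q\leq\frac{4}{5}$. The third bound for
$t=\frac{2}{5}$ gives
$$
12\vert B\vert^{2}\leq\tfrac{1152}{125}p+\tfrac{3888}{125}q
\leq\tfrac{37}{4}p+\tfrac{125}{4}q \ ,
$$
so that
$$
H-12\vert B\vert^{2}\geq
4p^{2}-\left(\tfrac{21}{4}+2q\right)p+\tfrac{51}{4}q-11q^{2} \ .
$$
The discriminant is $180q^{2}-183q+\frac{441}{16}$. It is convex in $q$, and its
values at the endpoints are $-\frac{27}{64}$ and $-\frac{291}{80}$.

Finally let $\frac{4}{5}\leq q\leq 2$. The mean of the first bound and of the
third bound for $t=\frac{1}{2}$ gives $12\vert B\vert^{2}\leq 9p+9q+18$, so that
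$$
H-12\vert B\vert^{2}\geq 4p^{2}-(5+2q)p+35q-11q^{2}-18 \ .
$$
The discriminant is $180q^{2}-540q+313$. It is again convex, with values
$-\frac{19}{5}$ and $-47$ at the endpoints.
\end{proof}

Proposition~\ref{p:one} is useful when $2e-3\sigma$ is small. In the opposite
situation we use a simpler inequality. The simplex in its proof also appears in
the work of Bettiol--Kummer--Mendes~\cite{BKM} on pinched four-manifolds.

\begin{prop}\label{p:two}
If $\vert K\vert\leq 1$, then
$$
48h^{2}+23\vert R_{+}\vert^{2}+29\vert R_{-}\vert^{2}\leq 348 \ .
$$
\end{prop}

\begin{proof}
Let $\lambda_{1}\leq\lambda_{2}\leq\lambda_{3}$ and
$\nu_{1}\leq\nu_{2}\leq\nu_{3}$ be the eigenvalues of $R_{+}$ and $R_{-}$.
Averaging~\eqref{eq:K} over $\pm\eta$ shows that $\lambda_{1}+\nu_{1}\geq -2$ and
$\lambda_{3}+\nu_{3}\leq 2$. Therefore the six numbers
$$
2-\lambda_{3}-\nu_{3} \ ,\quad 2+\lambda_{1}+\nu_{1} \ ,\quad
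\lambda_{3}-\lambda_{2} \ ,\quad \lambda_{2}-\lambda_{1} \ ,\quad
\nu_{3}-\nu_{2} \ ,\quad \nu_{2}-\nu_{1}
$$
are non-negative, and their sum is $4$. As $\sum\lambda_{i}=\sum\nu_{i}$, the
eigenvalues are affine functions of these numbers. The left-hand side of the
asserted inequality is thus a convex function on a five-dimensional simplex, and
it suffices to check the vertices. They are as follows:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
(\lambda_{1},\lambda_{2},\lambda_{3}) & (\nu_{1},\nu_{2},\nu_{3}) & h &
\vert R_{+}\vert^{2} & \vert R_{-}\vert^{2}\\ \hline
(-1,-1,-1) & (-1,-1,-1) & 2 & 3 & 3\\
(1,1,1) & (1,1,1) & 0 & 3 & 3\\
\frac{1}{3}(-5,-5,7) & \frac{1}{3}(-1,-1,-1) & \frac{4}{3} & 11 & \frac{1}{3}\\
\frac{1}{3}(-7,5,5) & \frac{1}{3}(1,1,1) & \frac{2}{3} & 11 & \frac{1}{3}\\
\frac{1}{3}(-1,-1,-1) & \frac{1}{3}(-5,-5,7) & \frac{2}{3} & \frac{1}{3} & 11\\
\frac{1}{3}(1,1,1) & \frac{1}{3}(-7,5,5) & 0 & \frac{1}{3} & 11
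\end{array}
$$
The first, third and fifth rows give $348$, and the others give less.
\end{proof}

Integrating these inequalities, we obtain:

\begin{thm}\label{t:main}
Let $X\cong Y\# k\overline{\C P^{2}}$, with $k\geq 0$, be a closed oriented
four-manifold with a monopole class $c$, and let $e$ and $\sigma$ be the Euler
characteristic and signature of $X$. Then
\begin{align}
\MinVol(X)&\geq\frac{2\pi^{2}}{11}\left(5(c^{2}+k)-6e+9\sigma\right) \ ,
\label{eq:one}\\
\MinVol(X)&\geq\frac{\pi^{2}}{87}\left(24(c^{2}+k)+52e-9\sigma\right) \ .
\label{eq:two}
\end{align}
\end{thm}

\begin{proof}
Let $g$ be a metric with $\vert K\vert\leq 1$. Theorem~\ref{t:L} and
Lemma~\ref{l:blow} give $\int h^{2}\geq 2\pi^{2}(c^{2}+k)$. By
Proposition~\ref{p:one} and~\eqref{eq:CW},
$$
11\Vol(X,g)\geq 10\pi^{2}(c^{2}+k)-6\pi^{2}(2e-3\sigma) \ .
$$
Further, \eqref{eq:CW} implies
$\int\vert R_{\pm}\vert^{2}\geq 2\pi^{2}(2e\pm 3\sigma)$, so
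Proposition~\ref{p:two} gives
$$
348\Vol(X,g)\geq 96\pi^{2}(c^{2}+k)+46\pi^{2}(2e+3\sigma)
+58\pi^{2}(2e-3\sigma) \ .
$$
These are the two assertions.
\end{proof}

For a symplectic manifold we take $k=0$ and $c=c_{1}(X)$, so that
$c^{2}=2e+3\sigma$.

\begin{cor}\label{c:symp}
A closed symplectic four-manifold with $b_{2}^{+}>1$ satisfies
$$
\MinVol(X)\geq\pi^{2}\max\left\{\frac{8}{11}(e+6\sigma),\
\frac{100e+63\sigma}{87}\right\} \ .
$$
\end{cor}

\begin{rem}\label{r:L}
For a minimal surface of general type, LeBrun's bound~\cite{L2} is
$\MinVol(X)\geq\frac{1}{2}\pi^{2}(2e+3\sigma)$. It results from
Theorem~\ref{t:L} and the inequality $h\leq 2$. The first expression in
Corollary~\ref{c:symp} is larger than this when $\sigma>\frac{2}{21}e$, and the
second one is larger when $\sigma<\frac{26}{135}e$. Since $e>0$ and
$\frac{2}{21}<\frac{26}{135}$, at least one of these conditions always holds.
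\end{rem}

\begin{ex}
Let $X$ be a product of two closed surfaces of genus at least two. The product
of the hyperbolic metrics has $-1\leq K\leq 0$ and volume $4\pi^{2}e$. By
Corollary~\ref{c:symp}, the minimal volume is at least $\frac{25}{87}$ of this,
whereas the bound in Remark~\ref{r:L} gives $\frac{1}{4}$.
\end{ex}

\begin{ex}
Roulleau--Urz\'ua~\cite{RU} constructed simply connected surfaces of general type
for which $c_{1}^{2}/e$ is arbitrarily close to $3$. Hence, for every
$\epsilon>0$, there are simply connected four-manifolds with
$\MinVol\geq(\frac{24}{11}\pi^{2}-\epsilon)e$. For comparison, a real hyperbolic
four-manifold has $\MinVol=\frac{4}{3}\pi^{2}e$ by~\cite{BCG}.
\end{ex}

\section{Towards the minimal volume of ball quotients}\label{s:ball}

Let $X$ be a compact complex hyperbolic surface with its complex orientation.
For the metric $g_{0}$ with $-1\leq K\leq -\frac{1}{4}$, the eigenvalues of
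$R_{+}$ are $(-\frac{3}{2},0,0)$, while $R_{-}=-\frac{1}{2}\Id$ and $B=0$.
By~\eqref{eq:CW} we have $e=3\sigma$ and $\Vol(X,g_{0})=\frac{8}{3}\pi^{2}e$.

\begin{thm}\label{t:ball}
For every compact complex hyperbolic surface,
$$
\frac{9}{11}\Vol(X,g_{0})\leq\MinVol(X)\leq\Vol(X,g_{0}) \ .
$$
\end{thm}

\begin{proof}
The upper bound holds by definition. If $b_{2}^{+}(X)>1$, then
Corollary~\ref{c:symp} gives
$\MinVol(X)\geq\frac{24}{11}\pi^{2}e=\frac{9}{11}\Vol(X,g_{0})$.

In general, $\pi_{1}(X)$ is an infinite finitely generated linear group, and is
therefore residually finite. So there is a connected covering
$\tilde X\rightarrow X$ of finite degree $d\geq 2$. Its holomorphic Euler
characteristic is at least $2$, which implies $b_{2}^{+}(\tilde X)\geq 3$.
Pulling back metrics shows that $d\cdot\MinVol(X)\geq\MinVol(\tilde X)$, and we
apply the first case to $\tilde X$.
\end{proof}

The curvature tensor of $g_{0}$ has $h=\frac{3}{2}$, and for it the left-hand
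side in Proposition~\ref{p:one} equals $9$. This accounts for the factor
$\frac{9}{11}$. We do not claim that our choice of coefficients is the best
possible one, but no other choice would prove that $g_{0}$ is minimizing.

\begin{prop}\label{p:limit}
Suppose that $\alpha\geq 0$, $\beta$, $\gamma$ and $M>0$ are such that
\begin{equation}\label{eq:gen}
\alpha h^{2}+\beta\left(\vert R_{+}\vert^{2}-\vert B\vert^{2}\right)
+\gamma\left(\vert R_{-}\vert^{2}-\vert B\vert^{2}\right)\leq M
\end{equation}
for all algebraic curvature tensors with $\vert K\vert\leq 1$. Then the lower
bound for $\theta(X)$ obtained by integrating~\eqref{eq:gen} and applying
Theorem~\ref{t:L} to $c_{1}(X)$, with $(c_{1}^{+})^{2}\geq c_{1}^{2}$, is at most
$\frac{29}{32}$.
\end{prop}

\begin{proof}
As $2\pi^{2}c_{1}^{2}=\frac{9}{4}\Vol(X,g_{0})$ and
$2e-3\sigma=\frac{1}{3}c_{1}^{2}$, the bound in question is
$$
\theta(X)\geq\frac{9}{4M}\left(\alpha+\beta+\frac{\gamma}{3}\right) \ .
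$$
Consider three curvature tensors with $\vert K\vert\leq 1$. The first two have
$B=0$ and the eigenvalues in the first and third rows of the table above. The
last has $R_{\pm}=0$, with $B$ an isometry. For these tensors the three
quantities in~\eqref{eq:gen} take the values
$$
(4,3,3) \ , \qquad \left(\tfrac{16}{9},11,\tfrac{1}{3}\right) \ , \qquad
(0,-3,-3) \ .
$$
Their average with weights $\frac{32}{58}$, $\frac{9}{58}$ and $\frac{17}{58}$ is
$\frac{72}{29}(1,1,\frac{1}{3})$. Thus
$M\geq\frac{72}{29}(\alpha+\beta+\frac{\gamma}{3})$, and the claim follows.
\end{proof}

The exact value of $\theta(X)$ is therefore left open here. To go beyond
$\frac{29}{32}$, one would have to use more than Theorem~\ref{t:L}, the
characteristic numbers and the pointwise curvature bounds. The second Bianchi
identity, for instance, has played no role in our argument.

\end{document}
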